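\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\etal{{\em et al.}}

\begin{document}

\title{Complete Localization of Dilute Multiband Impurity Bands with Magnetic Disorder:
Application to the Spin-Fermion Model of (Ga,Mn)N}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the impurity band of a multiband spin-fermion model, with diagonal and non-local off-diagonal disorder of any sign and any finite range, is completely localized at low concentration $x$. For Ga$_{1-x}$Mn$_x$N this was predicted within the typical medium dynamical cluster approximation, for perfectly aligned moments. We use no effective medium, and we let the moments equilibrate with the carriers. For a generic exchange matrix it is enough that the temperature and the Zeeman energy exceed a scale $\exp(-cx^{-1/3})$. At any doping, the exact typical density of states then vanishes throughout the band, the typical Green function decays on a length set by the pure host, and wave packets do not spread. The same holds in zero field for every frozen pattern of moments, if the strength of the impurity potential has an equally small spread. A solvable example shows that some such broadening is necessary. Our condition on $x$ is explicit, but much more restrictive than the numerical estimate $x<0.03$.
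\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Impurities in a semiconductor bind carriers in the band gap, and at finite concentration their levels spread into an impurity band. The theory of localization grew out of the question of whether this band conducts~\cite{anderson,lifshitz}. The answer is especially important in diluted magnetic semiconductors such as Ga$_{1-x}$Mn$_x$N, where the same carriers may couple the Mn moments by double exchange.

For realistic Hamiltonians the question is often addressed with an effective medium. The typical medium theory~\cite{tmt} takes as its order parameter the geometric average of the local density of states (DOS), called the typical DOS. The typical medium dynamical cluster approximation (TMDCA) extends this theory to clusters~\cite{ekuma}. Zhang \etal~\cite{zhang} generalized the TMDCA to multiband systems with off-diagonal disorder and applied it to a first-principles spin-fermion Hamiltonian~\cite{nelson}. With clusters of up to 32 cells, they obtained a completely localized impurity band in Ga$_{1-x}$Mn$_x$N for $x<0.03$. Typical medium methods have since been developed further~\cite{review,ostlin}, but they rest on an ansatz whose error is not controlled. Moreover, the moments in Ref.~\onlinecite{zhang} are perfectly aligned. Its authors expected localization to survive magnetic disorder and superexchange, but included neither.

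Three lines of rigorous work come close to this problem. First, the fractional moment method~\cite{am} has been extended to sign-changing and matrix-valued potentials at strong disorder~\cite{etv,ess}. For random coupling constants, energies outside the host spectrum can also be treated by a reduction to a monotone problem~\cite{klopp}. Second, localization near band edges is known for randomly rotated on-site matrices~\cite{bourgain} and for a single band coupled to diluted classical spins~\cite{egli}. Third, localization near the bottom of the spectrum is known for dilute scalar potentials~\cite{hoecker}, and recently for the binary alloy in every dimension~\cite{llz}. To our knowledge, none of these results reaches the interior of a multiband impurity band whose only continuous randomness is the direction of the moments.

In this paper we prove complete localization of such a band. As in a cluster theory, we embed a finite set of impurities in a medium. Our medium, however, is the exact remainder of the sample, and the cluster is selected anew in each configuration by maximizing a determinant. This gives an inequality for the Green function that can be averaged without approximation.

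\section{Formalism}
\label{sec:formalism}

We label the primitive cells by $i\in\mathbb Z^d$, with the distance $|i|=\sum_n|i_n|$. Each cell has $l_b$ Wannier orbitals and contains an impurity with probability $x$, independently of the others. With $\Omega$ the set of impurities, the Hamiltonian is
\begin{equation}\label{eq:H}
H=H_0-h\sigma_z+\sum_{j\in\Omega}\Delta_j,\qquad
\Delta_j=W_j^\dagger D_jW_j,\qquad
D_j=\xi_j\,(T+J\,\mathbf S_j\cdot\boldsymbol\sigma).
\end{equation}
The host Hamiltonian $H_0$ is spin independent and has range at most $r_0$. The impurity at $j$ acts on a fixed arrangement of $p$ orbitals within distance $r_0$ of $j$, and $W_j$ restricts a wave function to the corresponding $q=2p$ spin orbitals. The potentials $T$ and $J$ are Hermitian $p\times p$ matrices, $\mathbf S_j$ is a classical unit vector, and $\xi_j\in[0,2]$ is the strength of the impurity. The potentials of different impurities may overlap, and they may change the hopping between two host sites. For $d=3$, $l_b=4$, $\xi_j=1$ and $h=0$, this is the form used in Refs.~\onlinecite{zhang,nelson}, cut off at any finite range.

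We choose the unit of energy so large that $\|H_0\|\le1$, $\|T\|+\|J\|\le1/2$, and all frequencies of interest lie in $[-1,1]$. Let $I\subset[-1,1]$ be a closed interval at distance at least $2g>0$ from the spectrum of $H_0$. It may contain the levels of an isolated impurity, with any degeneracy. We study $G(z)=(z-H)^{-1}$ for
\begin{equation}\label{eq:strip}
z=\omega+\mathrm i\eta,\qquad \omega\in I,\qquad 0<\eta\le g,\qquad 0\le h\le g .
\end{equation}

We consider two sources of broadening, each measured by a number $0<\epsilon\le g$.

\emph{(i) Thermal moments.} Here $\xi_j=1$, $h\ge\epsilon$, and the temperature satisfies $1/\beta\ge\epsilon$. In a finite sample the moments have the weight $e^{-\beta(\Phi+E_s)}$, where
\begin{equation}
\Phi=-\beta^{-1}\,\mathrm{Tr}\ln\bigl[1+e^{-\beta(H-\mu)}\bigr]
\end{equation}
and the chemical potential $\mu$ is arbitrary. The term $E_s$ is any additional energy that changes by at most $\gamma|\mathbf S_j-\mathbf S_j'|$ when one moment is turned. It may include the Zeeman energy of the moments, anisotropy and superexchange. For the infinite system we take any weak limit of these distributions, chosen measurably in $\Omega$. We assume that no principal minor of $J$ vanishes, and denote the smallest of their moduli by $J_0\le1$. This holds for almost every $J$, and for every definite $J$.

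\emph{(ii) Fluctuating strength.} Here the $\xi_j$ are independent, with probability densities at most $1/\epsilon$. The moments are frozen in any pattern, which may depend on $\Omega$ but not on the $\xi_j$. The field may vanish and $J$ is arbitrary. In the formulas below we then set $\gamma=0$ and $J_0=1$.

In both cases $D_j$ is an affine function of a random unit vector $u_j$. In case (i), $u_j=\mathbf S_j$. In case (ii), we write $\xi_j=1+u_j^z$ and give $u_j$ a uniform azimuth. Let $\langle\cdots\rangle_\Omega$ be the average over the $u_j$ at fixed positions, $\langle\cdots\rangle$ the full average, and $\nu$ the uniform probability measure on the sphere. The only property of the distribution that we need is
\begin{equation}\label{eq:K}
\langle f\rangle_\Omega\le K\Bigl\langle\int f\,d\nu(u_j)\Bigr\rangle_\Omega,
\qquad K=\frac{4e(\gamma+p)^2}{\epsilon^2},
\end{equation}
for every $j\in\Omega$ and $f\ge0$. It is derived in Appendix~\ref{app:average}.

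We first keep only a finite set $\Omega'\subset\Omega$ of impurities in the infinite host. Let $G_h=(z-H_0+h\sigma_z)^{-1}$, let $W$ collect the maps $W_j$, and let $D$ be the block diagonal matrix of the $D_j$. The Dyson equation gives
\begin{equation}\label{eq:dyson}
G=G_h+QM^{-1}Q',\qquad Q=G_hW^\dagger,\qquad Q'=DWG_h,\qquad M=1-N,\qquad N=DWG_hW^\dagger .
\end{equation}
The matrix $M$ has $q$ indices for each impurity $j$, and we assign them the position $j$. For a matrix $O$, let $\|O\|_\kappa$ be the supremum of the row and column sums of $|O_{ab}|e^{\kappa|a-b|}$. It bounds the operator norm. We fix $\kappa>0$ and $\Gamma\ge e^{\kappa r_0}$ such that
\begin{equation}\label{eq:Gamma}
\|G_h\|_\kappa,\ \|Q\|_\kappa,\ \|Q'\|_\kappa,\ \|N\|_\kappa\le\Gamma
\end{equation}
for all configurations and all $z$ in Eq.~(\ref{eq:strip}). Since $z$ is at distance at least $g$ from the spectrum of $H_0-h\sigma_z$, the Combes--Thomas estimate~\cite{ct,aw} gives $\|G_h(i,i')\|\le(2/g)e^{-2c_1g|i-i'|}$. We may therefore take $\kappa=c_1g$ and $\Gamma=C_1g^{-d-1}$, where $c_1$ and $C_1$ depend only on $d$, $r_0$ and $l_b$.

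The usual route to localization starts by showing that an average over one site removes any resonance at that site. This step is not available here. Turning a moment moves levels in both directions, and a resonance of several impurities may hardly respond to any one of them. So we average over a whole cluster at once.

For a cluster $A\subset\Omega'$, let $B=\Omega'\setminus A$, and let $G_B$ be the Green function of the host with only the impurities in $B$. Let $U$ be the set of orbitals on which $\Delta_A=\sum_{j\in A}\Delta_j$ acts. Restricting all operators to $U$, with both spins, we define
\begin{equation}\label{eq:cavity}
\mathcal G=G_B|_U,\qquad \Sigma_A=(G_B-G_h)|_U,\qquad P_A=\det(1-\Delta_A\mathcal G).
\end{equation}
Thus $\Sigma_A$ is the exact effect of the other impurities on the cluster, and it does not depend on the $u_j$ with $j\in A$. The determinant $P_A$ is a polynomial of degree at most $q$ in each of these vectors. Finally, let $\ell(A)$ be the length of the shortest tree with vertex set $A$. Our main tool is the following deterministic statement.

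\begin{lemma}\label{lem:select}
Let $\lambda=37\Gamma^3/\epsilon$. For any indices $a$ and $b$ of $M$, belonging to impurities $j$ and $k$, there is a cluster $A\subset\Omega'$ containing $j$ and $k$ such that
\begin{equation}\label{eq:select}
\|\Sigma_A\|\le\frac{\epsilon}{36},\qquad
|(M^{-1})_{ab}|\le\frac{\lambda^{q|A|}\,e^{-\kappa\ell(A)}}{|P_A|}.
\end{equation}
\end{lemma}

The selected cluster thus absorbs every resonance that could affect it. Two further statements control its determinant.

\begin{lemma}\label{lem:large}
If $\|\Sigma_A\|\le\epsilon/36$, then the maximum of $|P_A|$ over the unit vectors $u_j$, $j\in A$, is at least $\delta^{|A|}$, where $\delta=J_0(\epsilon/36)^p$.
\end{lemma}

\begin{lemma}\label{lem:poly}
If $P$ is a polynomial of degree at most $q$ in each of $n$ unit vectors, then
\begin{equation}
\int|P|^{-1/(4q)}\,d\nu^n\le(16\pi)^n\,(\max|P|)^{-1/(4q)} .
\end{equation}
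\end{lemma}

The proofs are in Appendices~\ref{app:select} and~\ref{app:average}. Each lemma loses only a fixed factor per impurity, which the probability $x^{|A|}$ of finding the cluster will compensate.

Several ingredients have precedents. Maximal minors are a familiar device in numerical linear algebra~\cite{maxvol}, and expansions in self-avoiding walks were already used by Anderson~\cite{anderson}. Bourgain~\cite{bourgain} used analyticity to turn one nonresonant configuration into a probability estimate, and inequalities like Lemma~\ref{lem:poly} appear in Refs.~\onlinecite{etv,ess}. The new steps are Lemmas~\ref{lem:select} and~\ref{lem:large}.

\section{Results}
\label{sec:results}

Let $\rho_i(z)=-\pi^{-1}\mathrm{Im}\,\mathrm{Tr}\,G(i,i;z)$ be the local DOS of the infinite system, summed over orbitals and spins. The exact typical DOS is $\rho_{typ}(z)=\exp\langle\ln\rho_i(z)\rangle$. We define an exponent $s$ and a length $R$ by
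\begin{equation}\label{eq:s}
\frac1s=\ln\frac{\lambda^q(16\pi K)^{4q}}{\delta},\qquad R=\frac1{\kappa s}.
\end{equation}

\begin{theorem}\label{thm}
In either case (i) or case (ii), suppose that
\begin{equation}\label{eq:criterion}
15\,x\,(1+4R)^d\le1 .
\end{equation}
Then there are constants $C,m>0$ such that, for all cells $i,i'$ and all $z$ in Eq.~(\ref{eq:strip}),
\begin{align}
\langle\|G(i,i';z)\|^s\rangle&\le2(q\Gamma^2)^s\,e^{-|i-i'|/(2R)},\label{eq:fm}\\
\exp\langle\ln\|G(i,i';z)\|\rangle&\le Ce^{-\kappa|i-i'|/2},\label{eq:typG}\\
\rho_{typ}(\omega+\mathrm i\eta)&\le C\eta,\label{eq:tdos}\\
\Bigl\langle\sup_f\|f(H)(i,i')\|\Bigr\rangle&\le Ce^{-m|i-i'|}.\label{eq:dyn}
\end{align}
The supremum is over Borel functions that vanish outside $I$ and satisfy $|f|\le1$. Condition (\ref{eq:criterion}) holds whenever
\begin{equation}\label{eq:log}
x\le c\left[\frac{g}{\ln(2/\epsilon)}\right]^d ,
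\end{equation}
where $c>0$ depends only on $d$, $r_0$, $l_b$, $\gamma$ and $J_0$.
\end{theorem}

By Eq.~(\ref{eq:tdos}), the order parameter vanishes at every real frequency in $I$. The decay rate in Eq.~(\ref{eq:typG}) is independent of $x$ and $\epsilon$. With $f(E)=e^{-\mathrm iEt}$ on $I$, Eq.~(\ref{eq:dyn}) confines wave packets for all times. It also implies that the spectrum in $I$ is almost surely pure point, with exponentially decaying eigenfunctions~\cite{aw}.

To prove the theorem, let $m_{jk}$ be the largest $|(M^{-1})_{ab}|$ with $a$ at $j$ and $b$ at $k$, and let $\Theta_A$ be the indicator of $\|\Sigma_A\|\le\epsilon/36$. We apply Eq.~(\ref{eq:K}) once for each impurity of $A$. Since $\Theta_A$ does not depend on the variables being integrated, Lemmas~\ref{lem:large} and~\ref{lem:poly} apply. As $4qs\le1$, Jensen's inequality gives
\begin{equation}
\langle\Theta_A|P_A|^{-s}\rangle_\Omega
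\le\langle\Theta_A|P_A|^{-1/(4q)}\rangle_\Omega^{4qs}
\le\bigl[(16\pi K)^{4q}/\delta\bigr]^{s|A|}.
\end{equation}
We bound the contribution of the cluster selected in Lemma~\ref{lem:select} by the sum over all clusters with $\Theta_A=1$. With the choice (\ref{eq:s}), this yields
\begin{equation}\label{eq:quenched}
\langle m_{jk}^s\rangle_\Omega\le\sum_{\{j,k\}\subset A\subset\Omega'}e^{|A|-\ell(A)/R}.
\end{equation}

Next we average over positions, taking for $\Omega'$ the impurities in a fixed finite region. A given set $A$ lies in $\Omega'$ with probability at most $x^{|A|}$. Put
\begin{equation}
v=\sum_{i\in\mathbb Z^d}e^{-|i|/(2R)}=\coth^d\frac1{4R}\le(1+4R)^d ,
\end{equation}
so that $e^2xv\le1/2$ by Eq.~(\ref{eq:criterion}). There are $n^{n-2}$ trees on $n$ labeled vertices. Summing over the positions of all vertices but one gives at most $v$ per edge. Hence, for fixed $j$,
\begin{equation}\label{eq:trees}
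\sum_{A\ni j}|A|\,(ex)^{|A|}e^{-\ell(A)/(2R)}
\le\sum_{n\ge1}\frac{n^{n-1}}{(n-1)!}(ex)^nv^{n-1}
\le\frac1v\sum_{n\ge1}(e^2xv)^n\le\frac1v .
\end{equation}
Equations (\ref{eq:dyson}) and (\ref{eq:Gamma}) give
\begin{equation}
\frac{\|G(i,i')\|}{q\Gamma^2}\le e^{-\kappa|i-i'|}+\sum_{j,k\in\Omega'}e^{-\kappa|i-j|}\,m_{jk}\,e^{-\kappa|k-i'|}.
\end{equation}
We raise each term to the power $s$ and insert Eq.~(\ref{eq:quenched}). For $j,k\in A$ we have $|i-j|+\ell(A)+|k-i'|\ge|i-i'|$, so
\begin{equation}
\frac{\langle\|G(i,i')\|^s\rangle}{(q\Gamma^2)^s}
\le e^{-|i-i'|/(2R)}\Bigl[1+\sum_je^{-|i-j|/(2R)}\sum_{A\ni j}|A|(ex)^{|A|}e^{-\ell(A)/(2R)}\Bigr].
\end{equation}
By Eq.~(\ref{eq:trees}) the bracket is at most 2. As $\Omega'$ increases to $\Omega$, the Green function converges strongly for $\eta>0$. This proves Eq.~(\ref{eq:fm}), and Jensen's inequality gives Eq.~(\ref{eq:typG}).

The identity $-\mathrm{Im}\,G=\eta GG^\dagger$ gives $\rho_i\le(2l_b\eta/\pi)\sum_{i'}\|G(i,i')\|^2$. Therefore
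\begin{equation}
\rho_{typ}\le\langle\rho_i^{s/2}\rangle^{2/s}\le\frac{2l_b}{\pi}\,q^2\Gamma^4(2v)^{2/s}\,\eta ,
\end{equation}
which is Eq.~(\ref{eq:tdos}). Equation (\ref{eq:dyn}) is derived in Appendix~\ref{app:dyn}. Finally, take $\kappa=c_1g$ and $\Gamma=C_1g^{-d-1}$. Since $\epsilon\le g$, each of $\lambda$, $K$ and $1/\delta$ is at most a constant times a power of $1/\epsilon$. Thus $1+4R$ is at most a constant times $g^{-1}\ln(2/\epsilon)$, which gives Eq.~(\ref{eq:log}) and completes the proof.

We now test whether the broadening could be omitted. Consider a chain with unit nearest-neighbor hopping and two sites per cell. Before rescaling the unit of energy, let
\begin{equation}
T=J=\frac18\begin{pmatrix}5&-1\\-1&5\end{pmatrix},\qquad \xi_j=1,\qquad\mathbf S_j=\hat z .
\end{equation}
In an impurity cell, a spin-up electron sees site energies $5/4$ and hopping $3/4$. Take $\omega+h=5/2$, which is outside the host band. The transfer matrix of a cell acts on the amplitudes at the two ends of an intercell bond. On $e_1=(1,2)$ and $e_2=(2,1)$, direct substitution gives
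\begin{equation}
\text{host:}\quad e_1\mapsto4e_1,\ \ e_2\mapsto e_2/4;\qquad\quad
\text{impurity:}\quad e_1\mapsto e_2,\ \ e_2\mapsto-e_1 .
\end{equation}
Each impurity exchanges growth and decay, as in Kifer's example of a random matrix product~\cite{kifer}. The Lyapunov exponent therefore vanishes for every $0<x<1$. This exponent is upper semicontinuous in $z$, and for $\eta>0$ it is the decay rate of the typical Green function~\cite{aw}. So Eq.~(\ref{eq:typG}) fails as $\eta\to0$, however small $x$ is. Uncoupled chains give the same example in three dimensions. Dilution alone thus cannot guarantee a bounded localization length for all Hamiltonians of the form (\ref{eq:H}).

Next we apply the theorem to the spin-fermion model of (Ga,Mn)N, with $I$ an interval above the valence band that contains the Mn level. For small $x$, Eq.~(\ref{eq:log}) requires only
\begin{equation}\label{eq:scale}
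\epsilon\ge2\exp\bigl[-g\,(c/x)^{1/3}\bigr].
\end{equation}
This has the same form as the hopping between impurities at their mean separation. Case (ii) includes the aligned ferromagnet of Ref.~\onlinecite{zhang}, once the strength of the Mn potential varies by this relative amount. Case (i) needs no randomness beyond the Mn positions and the thermal motion of the moments. It confirms, in the dilute regime, that neither magnetic disorder nor a superexchange coupling between the moments delocalizes the band. Since $\mu$ is arbitrary, changing the filling does not delocalize it either. The interval $I$ may also approach the host bands as $x$ decreases. By Eq.~(\ref{eq:log}), any mobility edge lies within a distance $2\max\{h,\epsilon,(x/c)^{1/3}\ln(2/\epsilon)\}$ of them.

The theorem does not confirm the numerical value $x=0.03$. The length $R$ grows at least linearly with $p$, so for realistic potentials Eq.~(\ref{eq:criterion}) holds only at far lower concentrations. We obtain no information on the extended states found in Ref.~\onlinecite{zhang} at larger $x$, and the case $h=0$, $\xi_j=1$ remains open for the (Ga,Mn)N parameters. We have also not evaluated the minors of the first-principles $J$. Any $J$ meets our assumption after adding an arbitrarily small suitable multiple of the identity, and $J_0$ enters $R$ only through its logarithm.

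\section{Conclusion}
\label{sec:conclusion}

We have bounded the Green function of a multiband alloy by the inverse determinant of one cluster, selected so that the rest of the sample acts on it weakly. The bound allows potentials of any sign, degenerate levels and non-local off-diagonal disorder. It proves that a dilute impurity band is completely localized, with vanishing typical DOS and no spreading of wave packets, under a broadening that is exponentially small in $x^{-1/d}$. Thermal moments in a weak field supply this broadening, and without any broadening the bounds can fail at every concentration. The dilute insulator predicted for (Ga,Mn)N by the TMDCA is therefore, under these conditions, an exact property of the spin-fermion model, and it persists with magnetic disorder.

\appendix

\section{Selection of the cluster by a maximal weighted minor}
\label{app:select}

Here we prove Lemma~\ref{lem:select}. Let $X$ be the index set of $M$, and let $M_Z$ be the principal submatrix on $Z\subset X$, with $\det M_\emptyset=1$. When $M_Z$ is invertible, Cramer's rule reads
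\begin{equation}\label{eq:saw}
(M_Z^{-1})_{cc'}=\sum_{w:\,c\to c'}N_w\,\frac{\det M_{Z\setminus w}}{\det M_Z}.
\end{equation}
The sum is over sequences $w=(c_1,\dots,c_n)$ of distinct indices in $Z$ with $c_1=c$ and $c_n=c'$, and $N_w=N_{c_1c_2}\cdots N_{c_{n-1}c_n}$. It results from grouping the terms of the cofactor by the path that joins $c$ to $c'$. Write $|w|=n$ and $L(w)=\sum_r|c_r-c_{r+1}|$. If one endpoint is fixed and the other is free, Eq.~(\ref{eq:Gamma}) gives
\begin{equation}\label{eq:walks}
\sum_w|N_w|\,e^{\kappa L(w)}\lambda^{-|w|}\le\sum_{n\ge1}\Gamma^{n-1}\lambda^{-n}
=\frac1{\lambda-\Gamma}\le\frac{\epsilon}{36\Gamma^3}.
\end{equation}

For $Y\subset X$, let $\ell(Y)$ be the tree length of the positions of its indices. Among all sets containing $a$ and $b$, we choose one, $Y$, that maximizes
\begin{equation}
F(Y)=\lambda^{|Y|}e^{-\kappa\ell(Y)}\,|\det M_{X\setminus Y}| .
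\end{equation}
Put $Z=X\setminus Y$. Since $F(X)>0$, the maximum is positive and $M_Z$ is invertible.

We first bound $M_Z^{-1}$. Let $d(c)$ be the distance from $c$ to $Y$. A walk $w$ in $Z$ with an endpoint at $c$ satisfies $\ell(Y\cup w)\le\ell(Y)+d(c)+L(w)$. Hence $F(Y\cup w)\le F(Y)$ implies
\begin{equation}
\left|\frac{\det M_{Z\setminus w}}{\det M_Z}\right|\le\lambda^{-|w|}e^{\kappa d(c)+\kappa L(w)} .
\end{equation}
With Eqs.~(\ref{eq:saw}) and (\ref{eq:walks}), we obtain
\begin{equation}\label{eq:outside}
\sum_{c'}|(M_Z^{-1})_{cc'}|,\quad\sum_{c'}|(M_Z^{-1})_{c'c}|\ \le\ \frac{\epsilon\,e^{\kappa d(c)}}{36\Gamma^3}.
\end{equation}

It follows that $Y$ consists of whole impurities. Otherwise some $c\in Z$ would have $d(c)=0$, and
\begin{equation}
1=\sum_{c'\in Z}(M_Z^{-1})_{cc'}M_{c'c}\le\frac{\epsilon(1+\Gamma)}{36\Gamma^3}<1 .
\end{equation}
So $Y$ is the index set of a cluster $A\supset\{j,k\}$, with $|Y|=q|A|$, and $M_Z$ is the matrix $M$ of the remaining impurities $B$.

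By Eq.~(\ref{eq:dyson}), $\Sigma_A$ is the restriction to $U$ of $QM_Z^{-1}Q'$, with the inner indices in $Z$. Every orbital $y\in U$ is within distance $r_0$ of $A$, so $d(c)\le|y-c|+r_0$. Equations (\ref{eq:Gamma}) and (\ref{eq:outside}) then bound each row and column sum of $|(\Sigma_A)_{yy'}|$ by $e^{\kappa r_0}\Gamma^2\epsilon/(36\Gamma^3)\le\epsilon/36$. This is the first inequality in Eq.~(\ref{eq:select}).

For the second, every walk $w$ from $a$ to $b$ in $X$ is itself an admissible set, and $\ell(w)\le L(w)$. Hence $|\det M_{X\setminus w}|\le\lambda^{-|w|}e^{\kappa L(w)}F(Y)$. The matrix $M$ is invertible because $\eta>0$, so Eqs.~(\ref{eq:saw}) and (\ref{eq:walks}) give
\begin{equation}
|(M^{-1})_{ab}|\le\frac{F(Y)}{|\det M|}=\lambda^{q|A|}e^{-\kappa\ell(A)}\left|\frac{\det M_Z}{\det M}\right| .
\end{equation}
Finally, $\det M=\det[1-(\Delta_A+\Delta_B)G_h]$ and $\det M_Z=\det(1-\Delta_BG_h)$. The factorization
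\begin{equation}
1-(\Delta_A+\Delta_B)G_h=(1-\Delta_AG_B)(1-\Delta_BG_h)
\end{equation}
shows that $\det M=P_A\det M_Z$, which proves the lemma.

\section{Average of the cluster determinant over the moments}
\label{app:average}

We begin with Eq.~(\ref{eq:K}). In case (ii) the density of $u_j$ relative to $\nu$ is at most $2/\epsilon\le K$. In case (i), the derivative of $\Phi$ with respect to $H$ is the Fermi function of $H$, whose norm is at most one. So turning one moment changes $\Phi$ by at most the trace norm of the change in $H$, which is at most $p|\mathbf S_j-\mathbf S_j'|$. Fix all other moments, and consider the spherical cap of chord radius $r=\epsilon/(\gamma+p)$ around a direction of largest weight. This cap has $\nu$-measure $r^2/4$. Since $\beta\epsilon\le1$, the weight on it is at least $1/e$ times its maximum. The conditional density of $\mathbf S_j$ is thus at most $4e/r^2=K$. The resulting inequality between measures, Eq.~(\ref{eq:K}), is preserved by weak limits.

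Next we prove Lemma~\ref{lem:large}. In case (ii), the choice $u_j=-\hat z$ for all $j\in A$ gives $\Delta_A=0$ and $P_A=1$. In case (i) we compute one Fourier coefficient of $P_A$. Take $\mathbf S_j=(\sin\theta_j,0,\cos\theta_j)$ and put $\zeta_j=e^{\mathrm i\theta_j}$. In the spin basis $(1,-\mathrm i)/\sqrt2$, $(1,\mathrm i)/\sqrt2$,
\begin{equation}
\sigma_z=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Delta_A=\begin{pmatrix}\mathcal T&\mathcal J(\zeta)\\\mathcal J(\zeta^{-1})&\mathcal T\end{pmatrix},\qquad
\mathcal G=\begin{pmatrix}\mathcal G_{11}&\mathcal G_{12}\\\mathcal G_{21}&\mathcal G_{22}\end{pmatrix}.
\end{equation}
Here $\mathcal T=\sum_{j\in A}T_j$ and $\mathcal J(\zeta)=\sum_{j\in A}\zeta_jJ_j$, where $T_j$ and $J_j$ are the matrices $T$ and $J$ placed on the orbitals of impurity $j$. The blocks have size $n=|U|\le p|A|$, and $P_A$ is a Laurent polynomial in the $\zeta_j$. Replacing every $\zeta_j$ by $t\zeta_j$ and dividing the first $n$ rows by $t$, we find
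\begin{equation}\label{eq:top}
\lim_{t\to\infty}t^{-n}P_A(t\zeta)
=\det\begin{pmatrix}-\mathcal J\mathcal G_{21}&-\mathcal J\mathcal G_{22}\\-\mathcal T\mathcal G_{21}&1-\mathcal T\mathcal G_{22}\end{pmatrix}
=(-1)^n\det\mathcal J(\zeta)\,\det\mathcal G_{21}.
\end{equation}
In the last step we factored $-\mathcal J$ out of the first block row and added $\mathcal T$ times that row to the second. Equation (\ref{eq:top}) is the part of $P_A$ of total degree $n$. The potential $\mathcal T$ has dropped out of it.

The second determinant is bounded below because of the field. We have
\begin{equation}
\mathcal G_{21}=-h\,\bigl[(z-H_0)^2-h^2\bigr]^{-1}\big|_U+(\Sigma_A)_{21}.
\end{equation}
For $E$ in the spectrum of $H_0$, put $y=(\omega-E)^2$, so that $4g^2\le y\le4$. Since $\eta,h\le g$, the number $(z-E)^2-h^2$ has real part at least $y/2$ and modulus at most $3y/2$. Its inverse has real part at least $2/(9y)\ge1/18$. The Hermitian part of $-\mathcal G_{21}$ is therefore at least $h/18-\epsilon/36\ge\epsilon/36$. All singular values of $\mathcal G_{21}$ obey the same bound, so $|\det\mathcal G_{21}|\ge(\epsilon/36)^{p|A|}$.

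For the first determinant, number the impurities of $A$ as $1,2,\dots$, and let $U_j$ be the orbitals of impurity $j$ that belong to no earlier impurity. We expand $\det\mathcal J$ linearly in its rows and look for the monomial $\prod_j\zeta_j^{|U_j|}$. The variable $\zeta_1$ occurs only in the rows $U_1$, so all of these rows must be taken from $J_1$. Among the remaining rows, $\zeta_2$ occurs only in $U_2$, so these must be taken from $J_2$, and so on. The resulting matrix is block triangular, and its diagonal blocks are principal submatrices of $J$. The coefficient thus has modulus at least $J_0^{|A|}$. Hence $P_A$ has a Fourier coefficient of modulus at least $\delta^{|A|}$. No Fourier coefficient exceeds the maximum of $|P_A|$ over real angles, which proves the lemma.

Finally we prove Lemma~\ref{lem:poly}. A nonzero trigonometric polynomial $f$ of degree at most $q$ satisfies $|f(\theta)|=\mathrm{const}\times\prod_r|e^{\mathrm i\theta}-r|$, with at most $2q$ complex roots $r$. For any real $\theta_*$,
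\begin{equation}
\left|\frac{f(\theta_*)}{f(\theta)}\right|\le\prod_r\Bigl(1+\frac2{|e^{\mathrm i\theta}-r|}\Bigr).
\end{equation}
Now $|e^{\mathrm i\theta}-r|\ge|\sin(\theta-\arg r)|$, and the mean of $|\sin\theta|^{-1/2}$ is at most 2. So the square root of each factor has mean at most $1+2\sqrt2<4$. H\"older's inequality gives
\begin{equation}\label{eq:circle}
\int_0^{2\pi}\frac{d\theta}{2\pi}\,|f(\theta)|^{-1/(4q)}\le4\,|f(\theta_*)|^{-1/(4q)} .
\end{equation}
A polynomial of degree $q$ in a unit vector is a trigonometric polynomial of degree at most $q$ in each spherical angle. Also, $\nu$ is at most $\pi$ times the uniform probability measure of the two angles on $[0,2\pi]^2$. Using Eq.~(\ref{eq:circle}) twice, we can replace the integral over one vector by the value at any chosen point, at the cost of a factor $16\pi$. Doing this for each vector in turn, at a point where $|P|$ is maximal, proves the lemma.

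\section{From the Green function to the absence of spreading}
\label{app:dyn}

We prove Eq.~(\ref{eq:dyn}) by the standard idea that two distant regions are rarely resonant at the same frequency~\cite{vdk,etv}. We give the details because thermal moments in the two regions are not independent. In this appendix $C$ denotes constants that do not depend on $i$ and $i'$. The left side of Eq.~(\ref{eq:dyn}) is at most one, so we may assume that $L=|i-i'|/3$ is large. We put $\tau=e^{-L/(12R)}$.

Let $\Omega_1$ and $\Omega_2$ be the impurities within distance $L$ of $i$ and of $i'$, and let $\chi_1$ and $\chi_2$ project on these two cells. For $\alpha=1,2$, let $H_\alpha$ contain only the impurities of $\Omega_\alpha$, let $G_\alpha$ be its Green function, and put $V_\alpha=H-H_\alpha$. The operator $V_\alpha$ is uniformly bounded and acts only on cells farther than $L-r_0$ from the corresponding center. Equation (\ref{eq:fm}) was proved for finite regions as well, so
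\begin{equation}\label{eq:leak}
\langle\|\chi_\alpha G_\alpha(z)V_\alpha\|^s\rangle\le Ce^{-L/(4R)}=C\tau^3 .
\end{equation}
Moreover, $\|G_2\|\le\Gamma+q\Gamma^2\sum_{j,k\in\Omega_2}m_{jk}$, so Eqs.~(\ref{eq:quenched}) and (\ref{eq:trees}) give
\begin{equation}\label{eq:wegner}
\langle\|G_2(z)\|^s\rangle\le CL^d .
\end{equation}
For $\Omega'=\Omega_2$, the derivation of Eq.~(\ref{eq:quenched}) integrates only over vectors $u_j$ with $j\in\Omega_2$, and its right side is independent of $z$. So Eq.~(\ref{eq:wegner}) remains true when $z$ depends on $\Omega$ and on the $u_j$ with $j\in\Omega_1$.

Divide $I$ into at most $C/\tau$ disjoint intervals $I_n$ of length at most $\tau$. Let $\omega_n$ be their centers, and put $z_n=\omega_n+\mathrm i\tau$. We exclude two events.

The first is that $\|\chi_\alpha G_\alpha(z_n)V_\alpha\|>\tau$ for some $n$ and $\alpha$. By Eq.~(\ref{eq:leak}) and Markov's inequality, its probability is at most $C\tau^{2-s}\le C\tau$.

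The second is that some $\omega_n$ is within $\tau^{1/4}$ of the spectra of both $H_1$ and $H_2$. The impurity term of $H_1$ has rank at most $CL^d$, so $H_1$ has at most $CL^d$ eigenvalues in the host gap that contains $I$. For each of them let $E$ be the nearest point of $I$. If the event occurs, one of these points is within $2\tau^{1/4}$ of the spectrum of $H_2$, and then $\|G_2(E+\mathrm i\tau^{1/4})\|\ge\tau^{-1/4}/3$. By Eq.~(\ref{eq:wegner}), the probability is at most $CL^{2d}\tau^{s/4}$.

Outside these two events, we can choose for each $n$ an index $\alpha=\alpha(n)$ with $\|G_\alpha(z_n)\|\le\tau^{-1/4}$. Let $\Pi_n$ be the spectral projection of $H$ on $I_n$. The identity $1=G_\alpha(z_n)[(z_n-H)+V_\alpha]$ gives
\begin{equation}
\|\chi_\alpha\Pi_n\|\le2\tau\cdot\tau^{-1/4}+\tau\le3\tau^{3/4}.
\end{equation}
Let $\Pi^{(\alpha)}$ be the sum of the $\Pi_n$ with $\alpha(n)=\alpha$. These projections are orthogonal, so $\|\chi_\alpha\Pi^{(\alpha)}\|^2\le(C/\tau)\,9\tau^{3/2}\le C\tau^{1/2}$. For every admissible $f$ we have $f(H)=\Pi^{(1)}f(H)+f(H)\Pi^{(2)}$, and hence $\|\chi_1f(H)\chi_2\|\le C\tau^{1/4}$. On the excluded events this norm is at most one. The left side of Eq.~(\ref{eq:dyn}) is therefore at most $CL^{2d}\tau^{s/4}$, which decays exponentially in $|i-i'|$.

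\end{document}
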